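\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Loop homotopy of almost all $6$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P35, 55Q52, 57R19; Secondary 16S37, 55P62}
\keywords{$6$-manifolds, loop space decomposition, homotopy groups, cubic forms, Koszul algebras}

\begin{abstract}
The loop space of almost every simply connected closed $6$-manifold with torsion-free homology is shown to be, integrally, a product of loop spaces of spheres depending only on the Betti numbers. The exceptional cubic forms have density $O(2^{-b_2})$. The exceptions cannot be recognized by an algorithm: it is undecidable whether two simply connected closed $6$-manifolds have isomorphic rational homotopy groups.
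\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Simply connected closed manifolds were classified in dimension $5$ by Barden \cite{Bar}, and in dimension $6$ by Wall \cite{Wal}, Jupp \cite{Jup} and Zhubr \cite{Zhu}. A list of invariants does not reveal the homotopy theory of a manifold, and a standard remedy is to split the manifold after suspending or looping. For $6$-manifolds, suspension splittings were found by Huang \cite{H1} and refined by Cutler and So \cite{CS} and by Li and Zhu \cite{LZ}. They compute generalized cohomology. To compute homotopy groups one has to split the loop space.

Loop spaces were decomposed in dimension $4$ by Beben and Theriault \cite{BT1} and by Basu and Basu \cite{BB}, and in dimension $5$ in \cite{BT2, Bas}. In these dimensions the only cup product is the duality pairing. Dimension $6$ is the first in which a manifold carries a further product, a cubic form with about $b_2^3/6$ coefficients. Here decompositions have been obtained for special cubic forms, notably by Huang \cite{H2} for $S^2$-bundles over simply connected $4$-manifolds. Inertness of the top cell, as in \cite{BCHST}, relates the loop space to that of the lower skeleton, but this skeleton still carries the whole cubic form.

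This paper treats the typical cubic form. Let $M$ be a simply connected closed oriented smooth $6$-manifold, and write
\begin{equation}\label{hom}
H_2(M;\Z)\cong \Z^{d}\oplus T,\qquad H_3(M;\Z)\cong \Z^{2m}\oplus T,
\end{equation}
with $T$ finite. The \emph{cubic form} of $M$ is the symmetric trilinear form $\mu_M(u,v,v')=\langle uvv',[M]\rangle$ on $H^2(M;\Z)\cong\Z^d$. Let $\mathcal C_d$ be the set of forms on $\Z^d$ which occur in this way with $T=0$. We measure the density of a subset of $\mathcal C_d$ by counting the forms whose coefficients lie in $[-H,H]$ and letting $H\to\infty$.

For $d\geq 3$ define integers $c_j$ and a space $Q_{d,m}$ by
\begin{equation}\label{cj}
\prod_{j\geq 2}(1-t^{j-1})^{c_j}=1-dt+(d-2m)t^2-t^3,\qquad Q_{d,m}=\prod_{j\geq 2}(\Omega S^j)^{c_j}.
\end{equation}
The $c_j$ are non-negative (Lemma \ref{nonneg}), with $c_2=d$ and $c_3=d(d-3)/2+2m$.

\begin{theorem}\label{main}
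There is an absolute constant $C$, and for each $d\geq 3$ a $GL_d(\Z)$-invariant set $\mathcal G_d\subset\mathcal C_d$ of lower density at least $1-C\,2^{-d}$, with the following property. Let $M$ be as in \eqref{hom} with $\mu_M\in\mathcal G_d$.
\begin{itemize}
\item If $T=0$, then $\Omega M\simeq Q_{d,m}$, and hence for all $n$
\[
\pi_n(M)\cong\bigoplus_{j\geq 2}\pi_n(S^j)^{\oplus c_j}.
\]
\item If $T\neq0$, the same holds after inverting the order of $T$.
\end{itemize}
\end{theorem}

The first statement is integral, and there is no hypothesis on $b_3$, $w_2$ or $p_1$. We make no claim at the primes dividing $|T|$. The theorem gives a rigidity property after looping.

\begin{corollary}\label{rigid}
Let $M$ and $M'$ have torsion-free homology and cubic forms in $\bigcup_d\mathcal G_d$. Then $\Omega M\simeq\Omega M'$ if and only if $M$ and $M'$ have isomorphic homotopy groups, if and only if they have the same Betti numbers.
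\end{corollary}

The set $\mathcal G_d$ is defined algebraically. For a field $K$ put $V=K^d$ and
\[
A(\mu;K)=K\oplus V\oplus V^\ast\oplus K,
\]
graded in weights $0,1,2,3$. The product of $u,v\in V$ is $\mu(u,v,-)$, and $V$ multiplies $V^\ast$ by evaluation. If $p\nmid|T|$, then $A(\mu_M;\F_p)$ is the even part of $H^\ast(M;\F_p)$. A graded algebra $A$ is \emph{Koszul} if $\Ext_A^{i,j}(K,K)=0$ whenever the homological degree $i$ differs from the weight $j$. We take $\mathcal G_d$ to be the set of $\mu\in\mathcal C_d$ for which $A(\mu;\F_p)$ is Koszul for every prime $p$.

\begin{theorem}\label{crit}
Let $M$ be as in \eqref{hom} with $d\geq3$, and let $\Pi$ be a non-empty set of primes not dividing $|T|$. If $A(\mu_M;\F_p)$ is Koszul for all $p\in\Pi$, then $\Omega M\simeq Q_{d,m}$ after localization at $\Pi$.
\end{theorem}

The hypothesis can often be checked from the geometry of $M$.

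\begin{corollary}\label{section}
Let $M$ be as in \eqref{hom} with $d\geq3$. Suppose that there is a smooth map $M\to N$, with a smooth section, to a closed oriented $4$-manifold with $b_2(N)=d-1$. Then $\Omega M\simeq Q_{d,m}$ after inverting $|T|$.
\end{corollary}

The map need not be a fibration. For instance, the corollary applies to the general elliptic Calabi--Yau threefold in Weierstrass form over any del Pezzo surface other than $\mathbb CP^2$. It also applies to $S^2\times\#_{d-1}\mathbb CP^2$.

In dimension $4$ the loop space depends only on $b_2$, with no exceptions. Our last theorem shows that in dimension $6$ there are exceptions, and that they admit no effective description.

\begin{theorem}\label{undec}
Consider simply connected closed spin $6$-manifolds $M$ with $T=0$, $b_3=0$ and $p_1=0$. There is no algorithm which, given the cubic form of $M$, decides whether $M$ has the same rational homotopy groups as $S^2\times\#_{d-1}\mathbb CP^2$.
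\end{theorem}

The proofs build on several earlier ideas. Splitting a loop space along a Poincar\'e--Birkhoff--Witt basis is the method of the Hilton--Milnor theorem, used at large primes by Anick \cite{An2} and for highly connected manifolds in \cite{BB}. We give a version which needs no preferred basis and is valid at the prime $2$. The rational theory of spaces with Koszul cohomology is due to Berglund \cite{Ber}. Conca, Rossi and Valla \cite{CRV} proved that $A(\mu;K)$ is Koszul for generic $\mu$ in characteristic zero, and we use their criterion. Their theorem leaves finitely many primes uncontrolled for each form, and the arithmetic part of Theorem \ref{main} is to control all primes at once. Theorem \ref{undec} is modelled on Anick's undecidability results for $4$-complexes \cite{An1}, and passes to Poincar\'e duality algebras by trivial extension, following B{\o}gvad \cite{Bog}.

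Section \ref{sec:red} removes the third Betti number from the problem. Section \ref{sec:pbw} decomposes loop spaces whose homology is generated by spherical classes. Theorem \ref{crit}, Theorem \ref{main} and Theorem \ref{undec} are proved in Sections \ref{sec:crit}, \ref{sec:main} and \ref{sec:undec} respectively. Section \ref{sec:random} contains the estimate over finite fields that is used in Section \ref{sec:main}.

\section{Reduction to $b_3(M)=0$}\label{sec:red}

In this section and the next, $\Pi$ is a non-empty set of primes, $R$ is the localization of $\Z$ at $\Pi$, and spaces are localized at $\Pi$. Poincar\'e series are taken with rational coefficients. We need two known results.

\begin{theorem}[{\cite[Theorem 1]{Wal}}]\label{wall}
Every $M$ as in \eqref{hom} is a connected sum of $m$ copies of $S^3\times S^3$ and a manifold $M_1$ with $b_3(M_1)=0$. \qed
\end{theorem}

\begin{theorem}[\cite{BT2}]\label{bt}
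Let $\Sigma A\to Y\xrightarrow{h}X$ be a homotopy cofibration of simply connected spaces. If $\Omega h$ has a right homotopy inverse, then
\[
\Omega Y\simeq\Omega X\times\Omega\bigl(\Sigma A\vee(\Sigma A\wedge\Omega X)\bigr). \qed
\]
\end{theorem}

Let $\mathcal P$ be the class of $H$-spaces that are homotopy equivalent to a finite type product of odd-dimensional spheres and spaces $\Omega S^j$, $j\geq2$.

\begin{lemma}\label{unique}
Two spaces in $\mathcal P$ with the same Poincar\'e series are homotopy equivalent.
\end{lemma}
\begin{proof}
Let $I=\{1,3,7\}$ if $2\in\Pi$, and let $I$ be the set of all positive odd integers otherwise. A sphere factor is an $H$-space, so its dimension lies in $I$ by Adams' theorem \cite{Ad}. For $k\in I$ we have $\Omega S^{k+1}\simeq S^k\times\Omega S^{2k+1}$. Hence every space in $\mathcal P$ is a product of spaces $S^k$ with $k\in I$ and $\Omega S^{k+1}$ with $k\notin I$. For each $k$ exactly one of these has Poincar\'e series $1+t^k+\cdots$, so the series of the product determines the multiplicities inductively.
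\end{proof}

\begin{lemma}\label{nonneg}
For $d\geq3$ the integers $c_j$ in \eqref{cj} are non-negative.
\end{lemma}
\begin{proof}
The polynomial in \eqref{cj} equals $(1-t)^3(1-g(t))$, where
\[
g(t)=\frac{(d-3)t}{(1-t)^2}+\frac{2mt^2}{(1-t)^3}
\]
has non-negative coefficients. Let $Y$ be the wedge of spheres with reduced Poincar\'e series $tg(t)$. By the Hilton--Milnor theorem, $(\Omega S^2)^3\times\Omega Y$ is a product of loop spaces of spheres. Its Poincar\'e series is the reciprocal of the polynomial, so $\Omega S^j$ occurs exactly $c_j$ times.
\end{proof}

\begin{corollary}\label{red}
Let $h:M\to M_1$ be the collapse map given by Theorem \ref{wall}. Suppose that $\Omega M_1$ lies in $\mathcal P$ and has Poincar\'e series $(1-dt+dt^2-t^3)^{-1}$ with $d\geq 3$, and that $\Omega h$ has a right homotopy inverse. Then $\Omega M\simeq Q_{d,m}$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{bt} to the cofibration $\bigvee_{2m}S^3\to M\to M_1$. Let $P(t)$ be the series of $\Omega M_1$. By the James splitting, $\Sigma\Omega M_1$ is a wedge of spheres. Hence $\Omega M\simeq\Omega M_1\times\Omega Y$, where $Y$ is a wedge of spheres with reduced series $2mt^3P(t)$. By the Hilton--Milnor theorem $\Omega M\in\mathcal P$, and the reciprocal of its Poincar\'e series is $P(t)^{-1}-2mt^2$. Now use Lemma \ref{unique}.
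\end{proof}

\section{Loop decompositions from spherical classes}\label{sec:pbw}

\subsection{Spherically generated loop homology}
The difficulty at the prime $2$ is that the square of a spherical class of odd degree need not be spherical. We deal with it by using the James--Hopf map.

\begin{proposition}\label{pbw}
Let $h:Y\to X$ be a map of simply connected spaces of finite type, and let $L$ be the image of
\[
\pi_\ast(\Omega Y)\longrightarrow H_\ast(\Omega Y;R)\longrightarrow H_\ast(\Omega X;R)
\]
in positive degrees. Suppose that $H_\ast(\Omega X;R)$ is free over $R$ and is generated as an algebra by $L$. Then $\Omega X\in\mathcal P$, and $\Omega h$ has a right homotopy inverse.
\end{proposition}

\begin{proof}
Write $\mathcal H=H_\ast(\Omega X;R)$. The submodule $L$ consists of primitives, and Samelson products show that it is closed under graded commutators. Let $L'$ be the span of $L$ and of the squares of its elements of odd degree. For $x$ of odd degree,
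\[
2x^2=[x,x],\qquad [x^2,y]=[x,[x,y]].
\]
So $L'$ is also closed under commutators, and $2L'\subset L$. The two modules differ only in degrees $2k$ with $k$ odd.

Let $F_s\mathcal H$ be the span of the products of at most $s$ elements of $L'$. Fix an ordered homogeneous basis of $L'$, and consider the ordered monomials in which each odd basis element occurs at most once. Those of length at most $s$ span $F_s\mathcal H$, since commutators and odd squares lie in $L'$. They are linearly independent by the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems over $\Q$. Therefore
\begin{equation}\label{gr}
\operatorname{gr}\mathcal H\cong\Lambda(L'_{\rm odd})\otimes\Sym(L'_{\rm even}).
\end{equation}

We choose a basis of $L'$ as follows. Let $k$ be odd. Since $(x+y)^2=x^2+y^2+[x,y]$, squaring defines a linear surjection $L_k\to L'_{2k}/L_{2k}$. Its target is $\F_2^{\,a}$ for some $a$, with $a=0$ if $2\notin\Pi$. Because $SL_n(\Z)\to GL_n(\F_2)$ is onto, there are bases $x_1,x_2,\dots$ of $L_k$ and $z_1,z_2,\dots$ of $L'_{2k}$ such that
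\[
y_i:=z_i-x_i^2\in L_{2k}\quad(i\leq a),\qquad z_i\in L_{2k}\quad(i>a).
\]
In degrees divisible by $4$ take any basis. For $x\in L_n$, let $\tilde x:S^{n+1}\to Y$ be a map whose adjoint gives $x$.

For each $k$ and each $i\leq a$, define
\[
f_i=(\Omega\tilde x_i)\cdot(\Omega\tilde y_i\circ H):\ \Omega S^{k+1}\longrightarrow\Omega Y,
\]
where $H:\Omega S^{k+1}\to\Omega S^{2k+1}$ is the James--Hopf map and the dot is loop multiplication. Write $H_\ast(\Omega S^{k+1})=R[u]$ and $H_\ast(\Omega S^{2k+1})=R[v]$. The map $H$ is an isomorphism on $H_{2k}$, and we fix signs so that $H_\ast(u^2)=v$. The classes $u$, $u^2$ and $v$ are primitive. Since $H_\ast$ is a map of coalgebras, induction gives $H_\ast(u^{2j})=v^j$, and $H_\ast(u^{2j+1})=0$ for degree reasons. So for $\epsilon\in\{0,1\}$,
\[
(\Omega h\circ f_i)_\ast(u^{2j+\epsilon})=\sum_{s=0}^{j}\binom js x_i^{2s+\epsilon}y_i^{\,j-s}.
\]
As $x_i^2\in L'$, this element lies in $F_{j+\epsilon}\mathcal H$. Its class in \eqref{gr} is
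\[
x_i^\epsilon(x_i^2+y_i)^j=x_i^\epsilon z_i^j.
\]

All the remaining basis elements lie in $L$. To such an element $x$ of odd degree $n$, assign the adjoint $S^n\to\Omega Y$ of $\tilde x$. To such an element $z$ of even degree $n$, assign $\Omega\tilde z:\Omega S^{n+1}\to\Omega Y$. Multiply all these maps and the $f_i$ in some order, to obtain $f:Q\to\Omega Y$ on the weak product $Q$ of their sources.

The map $(\Omega h\circ f)_\ast$ sends the K\"unneth basis of $H_\ast(Q;R)$ to elements representing, up to sign, the monomial basis of \eqref{gr}. Hence it is an isomorphism. Both $Q$ and $\Omega X$ are simple spaces, so $\Omega h\circ f$ is a homotopy equivalence. This proves both assertions.
\end{proof}

\subsection{Koszul cohomology}
An algebra concentrated in even degrees is given the weight grading by half the degree.

\begin{proposition}\label{koszul}
Let $X$ be a simply connected finite complex such that $H^\ast(X;\F_p)$ is concentrated in even degrees and Koszul for every $p\in\Pi$. Then $H_\ast(\Omega X;R)$ is free over $R$ and is generated by $H_1(\Omega X;R)$. Its Poincar\'e series is the reciprocal of $\sum_j b_{2j}(X)(-t)^j$.
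\end{proposition}
\begin{proof}
Let $p\in\Pi$ and $A=H^\ast(X;\F_p)$. The cobar construction gives a spectral sequence of algebras from $\Ext_A(\F_p,\F_p)$ to $H_\ast(\Omega X;\F_p)$, in which $\Ext^{i,j}$ has total degree $2j-i$. The differentials raise $i$ and lower the total degree. Since $A$ is Koszul, the total degree equals $i$. So there are no differentials and no extensions, and $H_\ast(\Omega X;\F_p)\cong\Ext_A(\F_p,\F_p)$ as algebras. The Ext-algebra of a Koszul algebra is generated in degree one and has the stated series \cite[Chapter 2]{PP}.

Classes of degree one lift to $R$, so $H_\ast(\Omega X;R)\to H_\ast(\Omega X;\F_p)$ is onto. By the universal coefficient theorem, $H_\ast(\Omega X;R)$ has no $p$-torsion. The subalgebra generated by $H_1(\Omega X;R)$ is the whole algebra modulo every $p\in\Pi$, and hence is the whole algebra.
\end{proof}

Classes of degree one are spherical. Thus Propositions \ref{pbw} and \ref{koszul} show that $\Omega X\in\mathcal P$ for every such $X$, of any dimension.

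\section{Proof of Theorem \ref{crit} and Corollary \ref{section}}\label{sec:crit}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $h:M\to M_1$ be the collapse map. It is an isomorphism on $\pi_2$, and $M_1$ has the same cubic form and the same torsion as $M$. For $p\in\Pi$, Poincar\'e duality gives $H^\ast(M_1;\F_p)\cong A(\mu_M;\F_p)$.

By Proposition \ref{koszul}, $H_\ast(\Omega M_1;R)$ is free, has series $(1-dt+dt^2-t^3)^{-1}$, and is generated by the image of $\pi_1(\Omega M)\otimes R$. Proposition \ref{pbw} now shows that the hypotheses of Corollary \ref{red} hold.
\end{proof}

Let $\mu$ be a symmetric trilinear form on $V=K^d$. Call $l,l'\in V$ an \emph{exact pair} if $\mu(l,l',-)=0$ and the bilinear forms $\mu(l,-,-)$ and $\mu(l',-,-)$ both have rank $d-1$. The next lemma is the criterion of Conca, Rossi and Valla \cite{CRV}. We include a proof because we need it in every characteristic.

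\begin{lemma}\label{pair}
If $d\geq3$ and $\mu$ has an exact pair over an extension of $K$, then $A=A(\mu;K)$ is Koszul.
\end{lemma}
\begin{proof}
Field extensions do not affect the Koszul property, so we may assume that $K$ is algebraically closed and that $l,l'\in V$. Multiplication by $l$ on $V$ has kernel $Kl'$. By symmetry of $\mu$, its image is the hyperplane of $V^\ast$ annihilating $l'$. The same holds with $l$ and $l'$ interchanged. It follows that the annihilator of $l$ in $A$ is the ideal $(l')$, and that of $l'$ is $(l)$. So $D=A/(l)$ has the free resolution
\[
\cdots\longrightarrow A\xrightarrow{\ l\ }A\xrightarrow{\ l'\ }A\xrightarrow{\ l\ }A,
\]
and $\Tor^A_q(D,K)$ is one-dimensional of weight $q$.

We have $D=K\oplus V/Kl\oplus K$, with product given by the non-degenerate form $\mu(l',-,-)$ of rank $d-1\geq2$. Choose a non-zero isotropic vector $x$ for this form. The zero ideal, together with the ideals that contain $x$ and are generated in weight one, is a Koszul filtration of $D$ in the sense of \cite{CTV}. So $D$ is Koszul. In the spectral sequence
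\[
\Tor^D_s\bigl(K,\Tor^A_q(D,K)\bigr)\Longrightarrow\Tor^A_{s+q}(K,K),
\]
the term on the left therefore has weight $s+q$. Hence $A$ is Koszul.
\end{proof}

\begin{proof}[Proof of Corollary \ref{section}]
Let $\pi:M\to N$ be the map and $s$ its section. As a retract of $M$, the manifold $N$ is simply connected. Let $l$ be the Poincar\'e dual of $s(N)$, and put $l'=l-\pi^\ast s^\ast l$. Since $s^\ast l'=0$, we have
\[
\mu_M(l,l',v)=\langle s^\ast(l'v),[N]\rangle=0
\]
for all $v$. On $\pi^\ast H^2(N;\Z)$, both $\mu_M(l,-,-)$ and $\mu_M(l',-,-)$ restrict to the intersection form of $N$, which is unimodular of rank $d-1$. So $l,l'$ is an exact pair modulo every prime. Apply Lemma \ref{pair} and Theorem \ref{crit}.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{rigid}}\label{sec:main}

For $w\in\F_2^d$, let $\Lambda_w$ be the lattice of integral symmetric trilinear forms on $\Z^d$ which satisfy the Wu relation
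\begin{equation}\label{wu}
\mu(u,u,v)+\mu(u,v,v)+\mu(w,u,v)\equiv0\pmod 2\qquad\text{for all }u,v.
\end{equation}
It has finite index in the lattice $\Z^n$ of all symmetric trilinear forms, where $n=\binom{d+2}{3}$. By the realization theorems of Wall and Jupp \cite{Wal, Jup} (see also \cite{OV}),
\[
\mathcal C_d=\bigcup_w\Lambda_w .
\]
The reduction of $\Lambda_w$ modulo an odd prime consists of all forms. Its reduction modulo $2$ consists of those satisfying \eqref{wu}. The following estimate is proved in Section \ref{sec:random}.

\begin{proposition}\label{random}
There are absolute constants $C_0$ and $d_0\geq14$ with the following property. For all $d\geq d_0$, all $w$ and all primes $p$, the proportion of forms in the reduction of $\Lambda_w$ modulo $p$ that have no exact pair over $\F_p$ is at most $C_0\,p^{12-d}$.
\end{proposition}

To pass from one prime to all primes we use Ekedahl's sieve.

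\begin{theorem}[\cite{Eke}; see also \cite{PS}]\label{sieve}
Let $Z\subset\mathbb A^n_\Z$ be a closed subscheme whose generic fibre has codimension at least $2$. Then the upper density of the set of points of $\Z^n$ which reduce into $Z(\F_p)$ for some prime $p>P$ tends to $0$ as $P\to\infty$. \qed
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The two assertions about $M$ are cases of Theorem \ref{crit}, and $\mathcal G_d$ is clearly $GL_d(\Z)$-invariant. It remains to estimate its density. After enlarging $C$ we may assume that $d\geq d_0$.

Let $Z^\circ\subset\mathbb A^n_\Z$ be the set of forms with no exact pair over the algebraic closure of their residue field. It is constructible by Chevalley's theorem. Let $Z$ be the closure of its generic fibre. The constructible set $Z^\circ\setminus Z$ misses the generic fibre, so it lies over finitely many primes.

By Proposition \ref{random}, $Z^\circ$ has $O(p^{n-2})$ points over $\F_p$. Suppose that its generic fibre had dimension at least $n-1$. Then the Lang--Weil estimate, applied at the primes which split completely in a suitable number field, would give at least a constant times $p^{n-1}$ points for infinitely many $p$. So the codimension is at least $2$, and Theorem \ref{sieve} applies to $Z$.

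Call a form \emph{good} if it has an exact pair over $\overline{\F}_p$ for every $p$. Good forms in $\mathcal C_d$ lie in $\mathcal G_d$ by Lemma \ref{pair}. Fix $w$. For the primes $p\leq P$, use Proposition \ref{random} and the equidistribution of $\Lambda_w$ in its reduction modulo $p$. For the primes $p>P$, use Theorem \ref{sieve}. Letting $P\to\infty$, we find that the forms which are not good have upper density in $\Lambda_w$ at most
\[
\sum_pC_0\,p^{12-d}\leq C_0\,2^{12-d}\sum_p\frac4{p^2}\leq C\,2^{-d}.
\]

Finally, a form with an exact pair has no non-zero vector $v$ with $\mu(v,-,-)=0$. Indeed, such a vector would be a multiple of $l'$, and $\mu(l',-,-)\neq0$. By \eqref{wu}, a good form therefore lies in at most one $\Lambda_w$. Summing over $w$ gives the same bound in $\mathcal C_d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
By Theorem \ref{main}, the Betti numbers determine $\Omega M$, and hence the homotopy groups. Conversely, $\pi_2(M)$ has rank $d$ and $\pi_3(M)$ has rank $c_2+c_3=d(d-1)/2+2m$.
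\end{proof}

\section{Proof of Theorem \ref{undec}}\label{sec:undec}

We reduce the following problem to that of Theorem \ref{undec}.

\begin{theorem}[\cite{Pat}]\label{paterson}
There is no algorithm which, given $3\times3$ integer matrices $\Gamma_1,\dots,\Gamma_k$, decides whether some product $\Gamma_{i_1}\cdots\Gamma_{i_s}$ is zero. \qed
\end{theorem}

Fix such matrices, with $k\geq2$, and let $\delta_s$ be the number of sequences $(i_1,\dots,i_s)$ for which the product vanishes. We construct a manifold whose loop space homology records the $\delta_s$. In this section coefficients are rational, and $U(t)$ denotes the Hilbert series of a graded vector space $U$.

\subsection{A quadratic Lie algebra}
Let $W$ be the space of $3\times3$ matrices and let $a\in W$ be the identity. Let $\g$ be the graded Lie algebra generated in degree one by $x_1,\dots,x_k$, $x_1',\dots,x_k'$, $W$ and $z$, subject to
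\[
[x_i,x_j']=0,\qquad[x_i,y]=[x_i',\Gamma_iy]\quad(y\in W),\qquad[x_i,z]=0,\qquad[a,z]=0.
\]
There are $n=2k+10$ generators and $r=k^2+10k+1$ linearly independent relations. Let $U$ be the enveloping algebra of $\g$.

\begin{lemma}\label{lie}
We have
\[
U(t)^{-1}=1-nt+rt^2-(1-kt)\sum_{s\geq1}\delta_st^{s+2},
\]
and $H^0(\g;U)=H^1(\g;U)=0$.
\end{lemma}
\begin{proof}
Write $\mathbb L$ for the free graded Lie algebra. Suppose that we adjoin to a Lie algebra $\mathfrak h$ the generators and relations of a $U\mathfrak h$-module $P$, reading the action as the bracket. By universal properties the result is $\mathfrak h\ltimes\mathbb L(P)$. Its enveloping algebra has series $(U\mathfrak h)(t)/(1-P(t))$. We use this twice.

Start from $\g_0=\mathbb L(x_i)\times\mathbb L(x_i')$. Its enveloping algebra is $U_0=J\otimes J'$, where $J$ and $J'$ are the free associative algebras on the $x_i$ and the $x_i'$. The module generated by $W$ with relations $x_iy=x_i'\Gamma_iy$ is $P=J'\otimes W$, with
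\[
x_i(u\otimes y)=(-1)^{|u|}ux_i'\otimes\Gamma_iy.
\]
So the enveloping algebra $U_1$ of $\g_0\ltimes\mathbb L(P)$ has $U_1(t)^{-1}=(1-kt)(1-(k+9)t)$.

In $P$ we have
\[
x_{i_1}\cdots x_{i_s}a=\pm\,x'_{i_s}\cdots x'_{i_1}\otimes\Gamma_{i_1}\cdots\Gamma_{i_s}.
\]
Hence the subspace $Ja\subset P$ has dimension $k^s-\delta_s$ in degree $s+1$. The Lie subalgebra generated by the $x_i$ and $a$ is $\mathbb L(x_i)\ltimes\mathbb L(Ja)$, so its enveloping algebra $S$ satisfies
\[
S(t)^{-1}=1-(k+1)t+(1-kt)\sum_{s\geq1}\delta_st^{s+1}.
\]
The generator $z$ with its relations presents the module $U_1\otimes_S\Q z$. As $U_1$ is free over $S$, this module has series $tU_1(t)/S(t)$. Therefore $U(t)^{-1}=U_1(t)^{-1}-tS(t)^{-1}$, which is the stated formula.

The algebra $U$ is a free left $U_0$-module. So multiplication by $x_1$ is injective on $U$, and $H^0(\g;U)=0$. The K\"unneth formula gives $H^1(\g_0;U_0)=0$, and hence $H^1(\g_0;U)=0$. Thus every class in $H^1(\g;U)$ is represented by a derivation $f:\g\to U$ which vanishes on $\g_0$.

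For $y\in W$, the relations give $x_if(y)=x_i'f(\Gamma_iy)$. Using the monomial basis of $J\otimes J'$, we deduce that $f(y)\in x_i'U$ for every $i$. Since $x_1'U\cap x_2'U=0$, we get $f(y)=0$. Finally $[x_1,z]=0$ gives $x_1f(z)=0$, so $f(z)=0$. Thus $f=0$.
\end{proof}

\subsection{The manifold}
The relations of $\g$ span a space $B_2^\ast$ of symmetric tensors on the space $B_1^\ast$ of generators. Dualizing gives a commutative algebra $B=\Q\oplus B_1\oplus B_2$, generated by $B_1$, whose quadratic dual is $U$. Put $d=n+r$. Define a symmetric trilinear form on $B_1\oplus B_2^\ast$ by
\[
\mu(\xi,\xi',y)=2\langle y,\xi\xi'\rangle\qquad(\xi,\xi'\in B_1,\ y\in B_2^\ast),
\]
and by zero on the other types of triples.

In the given bases $\mu$ is integral and even, and $4\mu(v,v,v)\equiv0\pmod{24}$ for all integral $v$. By Wall's classification \cite{Wal}, it is the cubic form of a simply connected closed spin manifold $M_\Gamma$ with $T=0$, $b_3=0$ and $p_1=0$. The algebra $A=H^\ast(M_\Gamma;\Q)$ is the trivial extension $B\ltimes B^\vee$. Here $B^\vee$ is the linear dual of $B$, with $B_2^\ast$, $B_1^\ast$ and $B_0^\ast$ placed in weights $1$, $2$ and $3$.

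For a graded module $N$ over a graded algebra $D$, put
\[
P^D_N(t)=\sum_{i,j}\dim\Tor^D_{i,j}(N,\Q)\,t^{2j-i},\qquad P^D=P^D_\Q.
\]
We use the graded forms of two classical formulas.
\begin{itemize}
\item (L\"ofwall \cite{Lof}.) The subalgebra of $\Ext_B(\Q,\Q)$ generated by $\Ext^1$ is $U$. Since $B$ vanishes above weight two,
\begin{equation}\label{lof}
P^B(t)^{-1}=(1+t)U(t)^{-1}-t(1-nt+rt^2).
\end{equation}
\item (Gulliksen \cite{Gul}.) For a trivial extension,
\begin{equation}\label{gul}
P^{B\ltimes N}(t)=\frac{P^B(t)}{1-t^{-1}P^B_N(t)}.
\end{equation}
\end{itemize}

\begin{proposition}\label{series}
The reciprocal of the Poincar\'e series of $\Omega M_\Gamma$ is
\[
1-dt+dt^2-t^3-(1+t)(1-kt)\sum_{s\geq1}\delta_st^{s+2}.
\]
\end{proposition}
\begin{proof}
Simply connected closed $6$-manifolds are formal \cite[Proposition 4.6]{NM}, so the Poincar\'e series of $\Omega M_\Gamma$ is $P^A(t)$.

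The dual of $\Tor^B(B^\vee,\Q)$ is $\Ext_B(B^\vee,\Q)\cong\Ext_B(\Q,B)$. Put $E=\Ext_B(\Q,\Q)$. Filtering $B$ by weight gives a spectral sequence converging to $\Ext_B(\Q,B)$ whose first page is
\[
E\longrightarrow B_1\otimes E\longrightarrow B_2\otimes E.
\]
The differential is multiplication by the canonical element of $B_1\otimes\Ext^1_B(\Q,\Q)$.

The Hopf algebra $E$ is free over its Hopf subalgebra $U$. So this complex is a direct sum of shifted copies of $U\to B_1\otimes U\to B_2\otimes U$. The latter is obtained by applying $\operatorname{Hom}_U(-,U)$ to the beginning of the minimal resolution of $\Q$. Its cohomology at the first two places is $H^0(\g;U)$ and $H^1(\g;U)$, which vanish by Lemma \ref{lie}. Hence $\Ext_B(\Q,B)$ is the cokernel of the second map.

Each map raises the degree $2j-i$ in $E$ by one, and $B_2^\ast\subset B^\vee$ has weight one. Therefore
\[
P^B_{B^\vee}(t)=t^2(r-nt+t^2)P^B(t).
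\]
By \eqref{gul}, $P^A(t)^{-1}=P^B(t)^{-1}-rt+nt^2-t^3$. Substituting \eqref{lof} and Lemma \ref{lie} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undec}]
By the Milnor--Moore theorem, the ranks of the homotopy groups and the Poincar\'e series of the loop space determine each other. By Corollary \ref{section}, the series of $\Omega(S^2\times\#_{d-1}\mathbb CP^2)$ is $(1-dt+dt^2-t^3)^{-1}$. By Proposition \ref{series}, $M_\Gamma$ has the same rational homotopy groups as this manifold if and only if all $\delta_s$ are zero. The cubic form of $M_\Gamma$ is computed explicitly from the $\Gamma_i$, so the theorem follows from Theorem \ref{paterson}.
\end{proof}

\section{Some computations on cubic forms over finite fields}\label{sec:random}

We prove Proposition \ref{random} by the second moment method. Let $V=\F_p^d$, and set $w=0$ if $p$ is odd. Let $\mu$ be a uniformly random symmetric trilinear form on $V$, subject to \eqref{wu} if $p=2$. All implied constants are absolute, and $d$ exceeds a suitable absolute constant. Put
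\[
\rho=\prod_{i\geq1}(1-p^{1-2i})>0.4 .
\]
A uniformly random symmetric form on $\F_p^{\,s}$ is non-degenerate with probability
\begin{equation}\label{mac}
\prod_{i=1}^{\lceil s/2\rceil}(1-p^{1-2i})=\rho\,(1+O(p^{-s})).
\end{equation}
The same holds for a uniformly random alternating form when $s$ is even \cite{Mac}.

Call a tuple of vectors \emph{free} if it is linearly independent in $V/\langle w\rangle$. Given a free tuple, let $U$ be its span together with $w$. Choose an ordered basis of $V$ consisting of $w$ (if $w\neq0$), then the tuple, and then a basis of a complement $Y$ of $U$.

For odd $p$, the coefficients of $\mu$ in this basis are independent and uniform. For $p=2$ the left side of \eqref{wu} is bilinear. So the same is true, except that $\mu(w,w,w)=0$ and that, for basis vectors $a<b$, the coefficient $\mu(a,b,b)$ is determined by
\[
\mu(a,b,b)=\mu(a,a,b)+\mu(w,a,b).
\]
Let $\mathcal D$ denote the collection of values of $\mu$ with at least two arguments in $U$. Two facts follow.
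\begin{enumerate}
\item[(a)] The restriction of $\mu$ to $\Sym^2U\otimes Y$ is uniformly distributed.
\item[(b)] Given $\mathcal D$, the forms $\mu(e,-,-)|_Y$, for $e$ in the tuple, are independent. Each is uniform among all symmetric forms if $p$ is odd, and in a coset of the alternating forms if $p=2$.
\end{enumerate}

For a free pair $(l,l')$, let $E_0(l,l')$ be the event that $\mu(l,l',-)=0$ and, if $p=2$, that
\begin{equation}\label{parity}
\mu(e,e,e)+\mu(e,w,w)\equiv d-1\pmod2\qquad\text{for }e=l,l'.
\end{equation}
Its probability $\theta$ is $p^{-d}$ for odd $p$. For $p=2$, the equation $\mu(l,l',l')=0$ follows from the others, so $\theta=2^{-d-1}$. Let $E(l,l')$ be the event that $E_0(l,l')$ holds and that $l,l'$ is an exact pair.

\begin{lemma}\label{moments}
If $(l,l')$ is free, then
\[
\Pr\bigl(E(l,l')\bigr)=\theta\rho^2(1+O(p^{9-d})).
\]
If $(l,l',h,h')$ is free, then
\[
\Pr\bigl(E(l,l')\cap E(h,h')\bigr)\leq\theta^2\rho^4(1+O(p^{9-d})).
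\]
\end{lemma}
\begin{proof}
Take $U$ and $\mathcal D$ for the pair or the quadruple, so that $\dim U\leq5$. The events $E_0$ depend only on $\mathcal D$. For a quadruple, $E_0(l,l')$ and $E_0(h,h')$ involve disjoint sets of independent coefficients, so they are independent.

Fix a value of $\mathcal D$ for which $E_0(l,l')$ holds. Let $b$ be the form induced by $\mu(l,-,-)$ on $\bar V=V/\langle l'\rangle$, and put $\bar U=U/\langle l'\rangle$. The map $\bar U\to\bar V^\ast$ induced by $b$ is determined by $\mathcal D$. If it is not injective, then $b$ is degenerate.

Suppose that it is injective. Then $b$ is non-degenerate if and only if the induced form on
\[
Y'=\bar U^\perp/(\bar U\cap\bar U^\perp)
\]
is non-degenerate. The space $Y'$ is determined by $\mathcal D$, embeds in $V/U$, and has dimension
\[
s=d-1-\dim\bar U-\dim(\bar U\cap\bar U^\perp)\geq d-9 .
\]
For odd $p$, the form on $Y'$ is a uniformly random symmetric form by (b).

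For $p=2$, relation \eqref{wu} says that $b(v,v)=b(l+w,v)$, and $l+w\in\bar U$. So the form on $Y'$ is alternating, and by (b) it is uniform among such forms. Moreover, $l+w$ is a characteristic vector for $b|_{\bar U}$, so
\[
\operatorname{rank}(b|_{\bar U})\equiv b(l+w,l+w)=\mu(l,l,l)+\mu(l,w,w)\pmod2 .
\]
Since $s\equiv d-1-\operatorname{rank}(b|_{\bar U})\pmod 2$, condition \eqref{parity} shows that $s$ is even.

In both cases, \eqref{mac} shows that $b$ is non-degenerate with conditional probability $\rho(1+O(p^{9-d}))$. The same reasoning applies to the other vectors of the tuple, and by (b) these events are independent given $\mathcal D$. This proves both upper bounds.

For the lower bound in the first statement, condition on $E_0(l,l')$. The rows $\mu(l,e,-)|_Y$, where $e\neq l'$ runs over the basis of $U$, are at most two independent uniform vectors of length at least $d-3$. So injectivity fails with probability $O(p^{5-d})$, and likewise for $l'$.
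\end{proof}

\begin{proof}[Proof of Proposition \ref{random}]
Let $\nu$ be the number of free pairs $(l,l')$ for which $E(l,l')$ holds. There are $p^{2d}(1+O(p^{2-d}))$ free pairs. By Lemma \ref{moments},
\[
\mathbb E\nu=p^{2d}\theta\rho^2(1+O(p^{9-d})),
\]
which is at least an absolute constant times $p^d$.

The second moment $\mathbb E\nu^2$ is a sum over quadruples $(l,l',h,h')$ consisting of two free pairs. We divide them according to the dimension of their span in $V/\langle w\rangle$.
\begin{itemize}
\item Dimension $4$. By Lemma \ref{moments}, these contribute at most $(\mathbb E\nu)^2(1+O(p^{9-d}))$.
\item Dimension $3$. There are $O(p^{3d+4})$ such quadruples. Let $U$ be their span with $w$, so that $\dim U\leq4$. By unique factorization, $ll'$ and $hh'$ are linearly independent in $\Sym^2U$. By (a), the probability that $\mu(l,l',-)=\mu(h,h',-)=0$ is at most $p^{-2(d-4)}$. The contribution is $O(p^{d+12})$.
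\item Dimension $2$. There are at most $p^{2d+6}$ such quadruples, each of probability at most $\theta\leq p^{-d}$. The contribution is $O(p^{d+6})$.
\end{itemize}
Chebyshev's inequality now gives
\[
\Pr(\nu=0)\leq\frac{\mathbb E\nu^2-(\mathbb E\nu)^2}{(\mathbb E\nu)^2}=O(p^{12-d}).\qedhere
\]
\end{proof}

\end{document}
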